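# A short proof of the Painlevé II formula for the β = 6 Tracy–Widom law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both main theorems of Y. Li's paper on the Tracy–Widom law with $\beta=6$. The first says that the auxiliary ODE of Rumanov and of Grava, Its, Kapaev and Mezzadri has an open family of global solutions with prescribed expansions at $\pm\infty$. The second says that exactly one choice of parameters gives the bounded solution of the Bloemendal–Virág equation. Our proof needs no numerical estimates and no steepest descent analysis. It rests on an invariant cone that uses only the signs $u>0>u'$ of the Hastings–McLeod function. We also show that the set of good parameters is the strict epigraph of a convex function.

## 1. Introduction

### 1.1 Background facts

Besides textbook facts on ODEs, Itô's formula and Airy functions, we use the following three published results. None of them concerns the auxiliary ODE.

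**(H) The Hastings–McLeod function** [HM, DZ, FIKN]. The equation $u''=tu+2u^3$ has a unique solution asymptotic to $\mathrm{Ai}$ at $+\infty$. It is smooth on $\mathbb R$ and satisfies $u>0>u'$. At $+\infty$, both $u/\mathrm{Ai}$ and $u'/\mathrm{Ai}'$ are $1+O(e^{-\frac43t^{3/2}})$. As $s=-t\to+\infty$, it has a complete, termwise differentiable expansion
$$u\sim\sqrt{s/2}\,\bigl(1-\tfrac18s^{-3}-\tfrac{73}{128}s^{-6}-\cdots\bigr).$$
We write
$$V=t+2u^2,\qquad r=-\frac{u'}u>0,\qquad v=u'^2-tu^2-u^4=\int_t^\infty u^2,\qquad F_2=\exp\Bigl(-\int_t^\infty v\Bigr).$$

**(W) The wave function** [BR, Lemma 3.1], normalized as in [BV]. There are smooth real functions $f(x,t)$, $g(x,t)$ on $\mathbb R^2$ with
$$f_t=ug,\qquad g_t=uf-xg,\qquad \partial_x\binom fg=M\binom fg,\quad M=\begin{pmatrix}u^2&-xu-u'\\ u'-xu&x^2-t-u^2\end{pmatrix},$$
$$g(x,t)=e^{x^3/3-xt}f(-x,t),\qquad f(0,t)=\exp\Bigl(-\int_t^\infty u\Bigr).$$
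For fixed $t$, $(f,g)\to(1,0)$ as $x\to+\infty$.

**(D) The Bloemendal–Virág characterization** [BV, Theorem 1.7; RRV], stated for $\beta=6$. Let $\mathcal B$ be a Brownian motion. The diffusion
$$dX_t=\sqrt{2/3}\,d\mathcal B_t+(t-X_t^2)\,dt$$
almost surely either explodes to $-\infty$ in finite time or satisfies $X_t\sim\sqrt t$. Let $\Pi(x,t)$ be the probability of no explosion when it starts from $x$ at time $t$. Then $\Pi$ is the unique bounded solution of
$$\Pi_t+\tfrac13\Pi_{xx}+(t-x^2)\Pi_x=0\tag{1}$$
that tends to $1$ as $x,t\to+\infty$ and to $0$ as $x\to-\infty$ with $t$ bounded above. The Tracy–Widom distribution function is $F_6(t)=\lim_{x\to+\infty}\Pi(x,t)$.

### 1.2 The theorems

The auxiliary system of [GIKM], where $q$ is called $q_2$, is
$$
\begin{aligned}
q'&=\tfrac23\alpha q-\tfrac r3(1+q)(2-q),\\
\alpha'&=\tfrac23\alpha^2-\tfrac r3(2-q)\alpha-\tfrac t6(1+q)-\tfrac{u^2}3(3+q).
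\end{aligned}\tag{2}
$$
Put
$$a(t)=\mathrm{Ai}(3^{-2/3}t),\qquad b(t)=\mathrm{Bi}(3^{-2/3}t),\qquad J(t)=\int_t^\infty\bigl(\tfrac13\mathrm{Ai}'\,b+\mathrm{Ai}\,b'\bigr).$$

**Theorem A.** (i) *For each $c=(c_1,c_2)\in\mathbb R^2$, exactly one solution of (2) near $+\infty$ satisfies*
$$
\begin{aligned}
1+q&=\mathrm{Ai}(t)\,[\,c_1b+c_2a+c_1^2\,bJ\,]+o(e^{-\frac43t^{3/2}}),\\
\alpha&=-\tfrac32\mathrm{Ai}(t)\,[\,c_1b'+c_2a'+c_1^2\,b'J\,]+o(e^{-\frac43t^{3/2}}).
\end{aligned}\tag{3}
$$
*These are all the solutions that tend to $(-1,0)$ at $+\infty$.*

(ii) *Let $R$ be the set of $c$ for which this solution extends smoothly to $\mathbb R$ and has, as $s=-t\to+\infty$, complete asymptotic expansions*
$$
\begin{aligned}
q&\sim\tfrac1{\sqrt2}s^{-3/2}+\tfrac{21}8s^{-3}+\tfrac{1707}{64\sqrt2}s^{-9/2}+\tfrac{49123}{256}s^{-6}+\cdots,\\
\alpha&\sim\tfrac1{\sqrt2}s^{1/2}-\tfrac18s^{-1}-\tfrac{37}{64\sqrt2}s^{-5/2}-\tfrac{373}{256}s^{-4}+\cdots.
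\end{aligned}\tag{4}
$$
*Then $R=\{c:c_2>\gamma(c_1)\}$ for a convex function $\gamma:\mathbb R\to\mathbb R$ with $\gamma(0)<0$. In particular, $R$ is an open neighbourhood of the half-axis $\{c_1=0,\ c_2\ge0\}$.*

For the solution with parameter $c$, define $\kappa$ by
$$\frac{\kappa'}\kappa=\frac v3-\frac23\alpha-\frac r6(2q-1),\qquad \kappa u^{1/2}\to1\quad(t\to+\infty),$$
and set
$$\mathcal F_c(x,t)=\kappa u^{1/2}\Bigl[f-\frac1u\Bigl(\frac{1+q}2x-\alpha\Bigr)g\Bigr].\tag{5}$$
This is the function of [GIKM, Li]. In their notation,
$$(f,g)=(Y^{(6)}_{22},-Y^{(6)}_{12})=e^{x^3/3-xt}(-Y^{(3)}_{21},Y^{(3)}_{11}).$$
Formula (10) below extends $\mathcal F_c$ smoothly to $\mathbb R^2$ for every $c$. Thus boundedness at infinity is the same as boundedness.

**Theorem B.** *The function $\mathcal F_c$ is bounded if and only if $c=0$. For $c=0$ we have $\Pi(x,t)=\mathcal F_0(3^{1/3}x,3^{2/3}t)$ and*
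$$F_6(3^{-2/3}t)=\tfrac12\,\kappa u^{1/2}(1-q).\tag{6}$$

### 1.3 Earlier work and what is new

Rumanov [Ru] found the Painlevé II representation of $F_6$, partly heuristically, and linearized the auxiliary ODE. Grava, Its, Kapaev and Mezzadri [GIKM] obtained (2) and (5). They left open the global smoothness of $(q,\alpha)$ and its expansion at $-\infty$.

Li [Li, Theorems 1.2 and 1.3] obtained Theorems A and B, except for the exact shape of $R$, which he computed numerically. His is the only earlier proof I know. Its and Prokhorov [IP] later obtained partial results from a $6\times6$ Riemann–Hilbert problem. They cite [Li] as numerical evidence and regard global smoothness as unproved.

The new contributions here are the proof and the description of $R$ as a convex epigraph. The two proofs compare as follows.

| Step | In [Li] | Here |
|---|---|---|
| Solutions at $+\infty$ | Three Picard iterations with explicit majorants | One variation of constants |
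| Absence of poles | The inequality $t+\frac{10}3u^2>0$, proved from numerical enclosures [HXZ], a degree 15 approximation and Sturm's theorem | The signs $u>0>u'$ (Lemma 4) |
| Expansion at $-\infty$ | Theory of irregular singular points | A scalar differential inequality |
| Boundedness | Two-variable Riemann–Hilbert asymptotics and eight arcs at infinity | Elementary bounds for $t\ge T$, then optional stopping |

Several ideas are borrowed. The form (7) of the linear system and the idea of propagating positivity backwards are Li's. The stopping argument is that of Bloemendal and Virág. Our cone is suggested by the classical fact that $u^{1/9}$ is a supersolution of $9y''=Vy$ whenever $u>0$ solves $u''=Vu$. No result of [Ru], [GIKM] or [Li] is assumed.

## 2. The linear system

Consider
$$9y''=Vy+4uz,\qquad 3z'=u'y+3uy'.\tag{7}$$
Its solutions $S=(y,z)$ are smooth on $\mathbb R$ and form a three-dimensional space.

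**Lemma 1.** *On any interval, the solutions of (2) are exactly the pairs given by*
$$1+q=\frac{uy}z,\qquad \alpha=-\frac32\,\frac{uy'}z,\tag{8}$$
*where $(y,z)$ solves (7) and $z$ has no zero on the interval. The pair $(y,z)$ is unique up to a constant factor, and*
$$z'/z=-\tfrac r3(1+q)-\tfrac23\alpha.\tag{9}$$

*Proof.* With $p=1+q$ and $\mu=\frac23\alpha-\frac r3(3-p)$, system (2) reads
$$p'=\mu p-\tfrac23\alpha,\qquad \alpha'=\mu\alpha-\tfrac16Vp-\tfrac23u^2.$$
Define $z\neq0$, up to a factor, by (9). Then $(z/u)'=-\mu z/u$. So $y=pz/u$ and $\eta=\alpha z/u$ satisfy
$$y'=-\tfrac23\eta,\qquad \eta'=-\tfrac16Vy-\tfrac23uz,\qquad z'=\tfrac13u'y-\tfrac23u\eta.$$
This is (7), and every step is reversible. ∎

**Lemma 2.** *If $(y,z)$ solves (7), then*
$$\mathcal F=F_2^{1/3}\bigl[\,zf-\tfrac12(xy+3y')\,g\,\bigr]\tag{10}$$
*solves $3\mathcal F_t+\mathcal F_{xx}+(t-x^2)\mathcal F_x=0$. Equivalently, $\mathcal F(3^{1/3}x,3^{2/3}t)$ solves (1).*

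*Proof.* We must show that $L=3\partial_t+\partial_x^2+(t-x^2)\partial_x+v$ annihilates the bracket. Since $\operatorname{tr}M=x^2-t$ and $\det M=v$, the Cayley–Hamilton theorem gives $L\binom fg=(3\partial_t+M_x)\binom fg$. Thus
$$Lf=2ug,\qquad Lg=2uf-xg,$$
and
$$L(xg)=xLg+2g_x+(t-x^2)g=2u'f-Vg.$$
Hence $L$ maps the bracket to
$$(3z'-u'y-3uy')\,f-\tfrac12(9y''-Vy-4uz)\,g=0.\qquad ∎$$

## 3. Solutions at $+\infty$

Let $\zeta=\frac29t^{3/2}$ and $k=\zeta'=\frac13\sqrt t$. The functions $a,b$ solve $9y''=ty$. As $t\to+\infty$,
$$a\asymp t^{-1/4}e^{-\zeta},\qquad b\asymp t^{-1/4}e^{\zeta},\qquad u\asymp t^{-1/4}e^{-3\zeta},$$
and their logarithmic derivatives are asymptotic to $-k$, $k$ and $-3k$. In particular, the constant Wronskian $\omega=ab'-a'b$ is asymptotic to $2kab$.

**Lemma 3.** *System (7) has a basis $S_0,S_1,S_2$ such that $(y,z)=c_0S_0+c_1S_1+c_2S_2$ satisfies, as $t\to+\infty$,*
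$$
\begin{aligned}
y&=c_1b+c_2a+(c_0+o(1))\frac u{2t},\\
y'&=c_1b'+c_2a'-(c_0+o(1))\frac u{2\sqrt t},\qquad\quad z=c_0+O(e^{-2\zeta}).
\end{aligned}\tag{11}
$$

*Proof.* Write $y=Aa+Bb$ and $y'=Aa'+Bb'$. With $h=2u^2y+4uz$, system (7) becomes
$$A'=-\frac{bh}{9\omega},\qquad B'=\frac{ah}{9\omega},\qquad z'=\tfrac13u'y+uy'.$$
This is a linear system for $(z,B,A)$ whose coefficients are $O(e^{-2\zeta})$, hence integrable at $+\infty$. So every solution has a limit $(c_0,c_1,c_2)$, and the map from solutions to limits is a linear bijection. This defines the basis and gives the estimate for $z$.

It follows that $h=(4c_0+o(1))u$. By l'Hôpital's rule, $\int_t^\infty ub\sim ub/(2k)$ and $\int_t^\infty ua\sim ua/(4k)$. Therefore
$$(A-c_2)\,a=(c_0+o(1))\frac ut,\qquad (B-c_1)\,b=-(c_0+o(1))\frac u{2t},$$
which gives (11). ∎

From now on, $S(c)=S_0+c_1S_1+c_2S_2$.

*Proof of Theorem A(i).* Take $(y,z)=S(c)$ and insert (11) into $z=1-\int_t^\infty(\frac13u'y+uy')$. Since $J=O(t^{-1/2}e^{-2\zeta})$, we get
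$$1/z=1+c_1J+O(t^{-1/2}e^{-4\zeta}).$$
Now (8) and (11) give (3), with errors $O(t^{-1}e^{-6\zeta})$ for $q$ and $O(t^{-1/2}e^{-6\zeta})$ for $\alpha$.

Conversely, suppose that a solution of (2) tends to $(-1,0)$, and lift it to $(y,z)$ by Lemma 1. By (9), $\log|z|=o(\zeta)$. So $c_0\ne0$ in (11), and after scaling the lift is some $S(c)$.

Finally, (3) determines $c$. First, $c_1=\lim(1+q)/(\mathrm{Ai}\cdot b)$. Then $c_2$ is determined because $e^{-6\zeta}=o(\mathrm{Ai}\cdot a)$. ∎

For $(y,z)=S(c)$, equation (9) shows that $\kappa u^{1/2}$ and $F_2^{1/3}z$ have the same logarithmic derivative. Both tend to $1$, so they are equal. By (8), **$\mathcal F_c$ is the function (10) built from $S(c)$.**

## 4. An invariant cone

Call a solution of (7) *positive at $t$* if the three quantities
$$y,\qquad P=-9y'-ry,\qquad Q=3z-uy$$
are positive at $t$. At such a point $3z=Q+uy>0$ and $9y'=-P-ry<0$. By (8), therefore,
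$$z>0,\qquad -1<q<2,\qquad \alpha>0.\tag{12}$$

**Lemma 4.** *A solution that is positive at $T$ is positive on $(-\infty,T]$.*

*Proof.* From (7) and the identity $r'=r^2-V$,
$$P'=-r^2y-4uz-ry'=\tfrac r9P-\tfrac89r^2y-4uz.$$
Thus
$$y'=-\tfrac19(P+ry),\qquad (u^{1/9}P)'=-u^{1/9}\bigl(\tfrac89r^2y+4uz\bigr),\qquad Q'=2uy'.$$
All three derivatives are negative wherever the solution is positive. So as $t$ decreases from $T$, the functions $y$, $u^{1/9}P$ and $Q$ increase, and none can be the first to reach zero. ∎

The solutions $S_0$ and $S_2$ are positive for all large $t$, by (11) and $r\sim\sqrt t$:

* For $S_0$, we have $y\sim u/(2t)$, $P\sim4u/\sqrt t$ and $Q\to3$.
* For $S_2$, we have $y\sim a$ and $P\sim2\sqrt t\,a$. Also $Q\to0$ and $Q'=2uy'<0$, so $Q>0$.

By Lemma 4, both are positive on all of $\mathbb R$.

Let $R^*$ be the set of $c$ for which $S(c)$ satisfies the following two conditions, which are equivalent by Lemma 4.

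* (a) For some $T$, the solution is positive at $T$ and $z>0$ on $[T,\infty)$.
* (b) The solution is positive for all sufficiently negative $t$, and $z>0$ on $\mathbb R$.

By (b), the set $R^*$ is convex, contains $0$, and is preserved by increasing $c_2$.

By (a), it is open. Indeed $z\to1$, so $z$ has a positive lower bound on $[T,\infty)$, while the $z$-components of $S_1$ and $S_2$ are bounded there.

It meets every vertical line. Given $c_1$, choose $T$ so that $S_0+c_1S_1$ has $z>0$ on $[T,\infty)$, and add a large multiple of $S_2$ to obtain (a). It contains no whole vertical line, because $z(0)<0$ when $c_2$ is very negative.

Hence $R^*=\{c_2>\gamma(c_1)\}$, where $\gamma$ is finite and convex and $\gamma(0)<0$.

## 5. The expansion at $-\infty$

*Proof of Theorem A(ii).* We show that $R=R^*$.

Let $c\in R$. By Lemma 1, $z$ has no real zero, so $z>0$. By (4), the quantities
$$uy/z=1+q,\qquad uP/z=6\alpha-r(1+q),\qquad Q/z=2-q$$
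are positive near $-\infty$. So $c\in R^*$.

Conversely, let $c\in R^*$. Then $(q,\alpha)$ is smooth on $\mathbb R$ and satisfies (12) near $-\infty$. For $s=-t>0$ put
$$\tau=\tfrac{\sqrt2}9s^{3/2},\qquad \varepsilon=\frac1{9\tau},\qquad \alpha=\sqrt{s/2}\,(1+w).$$
With a dot for $d/d\tau$, system (2) becomes
$$
\begin{aligned}
\dot q&=-2(1+w)\,q+\rho(1+q)(2-q),\\
\dot w&=-2(2+w)\,w+\bigl(\rho(2-q)-3\varepsilon\bigr)(1+w)+\nu(3+q).
\end{aligned}\tag{13}
$$
By (H), the coefficients have complete expansions in powers of $\varepsilon$:
$$\rho=\sqrt{2/s}\;r=\varepsilon+\tfrac32\varepsilon^3+O(\varepsilon^5),\qquad \nu=\frac{2u^2}s-1=-\tfrac12\varepsilon^2+O(\varepsilon^4).$$

We use one elementary fact, obtained by integrating the derivative of $e^\tau m$. For a locally Lipschitz function $m\ge0$,
$$\dot m\le-m+C\tau^{-n}\ \text{ for almost all large }\tau\quad\Longrightarrow\quad m=O(\tau^{-n}).\tag{14}$$

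By (12), $q$ is bounded and $w>-1$. The second equation of (13) therefore has the form $\dot w=-\lambda w+O(1/\tau)$, where $\lambda=2(2+w)+O(1/\tau)\ge1$ for large $\tau$. Applying (14) to $|w|$ gives $w=O(1/\tau)$. The first equation then gives $q=O(1/\tau)$ in the same way.

Put $U=(q,w)$. When $\varepsilon=\rho=\nu=0$, the right side of (13) is $(-2q,-4w)+O(|U|^2)$. Also $d\varepsilon^n/d\tau=-9n\varepsilon^{n+1}$. Matching powers of $\varepsilon$ therefore determines a unique formal power series solution without constant term. It begins
$$q=\varepsilon+\tfrac{21}4\varepsilon^2+\tfrac{1707}{32}\varepsilon^3+\tfrac{49123}{64}\varepsilon^4+\cdots,\qquad w=-\tfrac14\varepsilon-\tfrac{37}{32}\varepsilon^2-\tfrac{373}{64}\varepsilon^3+\cdots,$$
which is (4).

The truncation $U_n$ of this series at order $\varepsilon^n$ solves (13) up to $O(\tau^{-n-1})$. Both $U$ and $U_n$ tend to $0$. So the Jacobian of the right side of (13) tends to $\operatorname{diag}(-2,-4)$, uniformly on the segment joining them. Hence the Euclidean norm $m=|U-U_n|$ satisfies $\dot m\le-m+C\tau^{-n-1}$ for almost all large $\tau$. By (14), $U-U_n=O(\tau^{-n-1})$ for every $n$. Thus $c\in R$. ∎

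## 6. Boundedness

**Lemma 5.** *For every $T$ there is a constant $C$ such that, for $x\ge0$ and $t\ge T$,*
$$|f(x,t)|+(1+x)|g(x,t)|\le C,\qquad |f(x,t)-1|\le C\int_t^\infty u,\tag{15}$$
$$|f(-x,t)|+|g(-x,t)|\le Ce^{xt-x^3/3},\qquad |f(-x,t)|\le C.\tag{16}$$
*Moreover, $xg(x,t)\to u(t)$ as $x\to+\infty$ for fixed $t$.*

*Proof.* We may assume $T\le0$. For $x\ge0$,
$$\partial_t(f^2+g^2)=4ufg-2xg^2\le2u\,(f^2+g^2).$$
By (W), $f$ and $g$ are bounded on the half-line $x\ge0$, $t=T-1$. Since $u$ is integrable at $+\infty$, they are bounded on the quadrant $x\ge0$, $t\ge T-1$.

The equation for $g_t$ gives
$$g(x,t)=e^{-x}g(x,t-1)+\int_0^1e^{-x\sigma}u(t-\sigma)f(x,t-\sigma)\,d\sigma.$$
So $xg$ is bounded for $x\ge0$, $t\ge T$. The same formula gives $xg\to u$, because $f\to1$ and $f_t=ug$ is bounded.

For fixed $x\ge0$ we have $f(x,t)\to1$ as $t\to\infty$, because $f(0,t)\to1$ and $f_x=u^2f-(xu+u')g\to0$ uniformly. Hence $f=1-\int_t^\infty ug$. This proves (15).

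The first bound in (16) follows from (15) and the symmetry in (W). It implies the second for $t\le0$. For $t\ge0$, integrate $f_t=ug$ from $0$ and use $u\le C\,\mathrm{Ai}$ on $[0,\infty)$:
$$|f(-x,t)|\le C+C\int_0^\infty\mathrm{Ai}(\sigma)\,e^{x\sigma-x^3/3}\,d\sigma.$$
The integral is continuous in $x\ge0$. It tends to $1$ as $x\to\infty$, because $\mathrm{Ai}$ is bounded and $\int_{\mathbb R}\mathrm{Ai}(\sigma)e^{x\sigma}d\sigma=e^{x^3/3}$ for $x>0$. So it is bounded. ∎

*Proof of Theorem B.* Write
$$\mathcal F_c=F_2^{1/3}\bigl(zf-\tfrac12K\bigr),\qquad K=(xy+3y')\,g.$$
Here $0<F_2<1$, and $F_2\to1$ at $+\infty$. By Lemmas 3 and 5, $zf$ is bounded on every half-plane $t\ge T$.

**The case $c\neq0$.** Let $t\to+\infty$ along the curve $x=-\frac12\sqrt t$. By the symmetry in (W) and (15), $g\sim e^{\frac{11}{24}t^{3/2}}$. By (11),
$$xy+3y'\sim\begin{cases}\ \ \frac12c_1\sqrt t\,b&\text{if }c_1\ne0,\\[2pt] -\frac32c_2\sqrt t\,a&\text{if }c_1=0.\end{cases}$$
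Since $\frac{11}{24}>\frac29$, we get $|K|\to\infty$ in both cases. So $\mathcal F_c$ is unbounded.

**The case $c=0$.** Now (11) gives
$$|y|+t^{-1/2}|y'|\le Ct^{-1}e^{-\frac23t^{3/2}}\qquad(t\ge1).\tag{17}$$
We claim that:

1. $\mathcal F_0\to1$ as $t\to+\infty$, uniformly in $x\ge0$.
2. $\mathcal F_0\to0$ as $x\to-\infty$, locally uniformly in $t$.
3. $\mathcal F_0$ is bounded on every half-plane $t\ge T$.

Claim 1 follows from (15) and (17), and Claim 2 from (16). These bounds also give Claim 3, except for the term $K$ in the region $x\le0$, $t\ge1$. There, put $d=|x|-\sqrt t$. Then
$$|x|t-\tfrac13|x|^3-\tfrac23t^{3/2}=-\tfrac13d^2\,(|x|+2\sqrt t)\le-\tfrac23d^2.$$
So (16) and (17) give
$$|K|\le C\,\frac{|x|+\sqrt t}{t}\,e^{-\frac23d^2}\le C\,(2+|d|)\,e^{-\frac23d^2},$$
which is bounded. This proves the claims.

The function $F(x,t)=\mathcal F_0(3^{1/3}x,3^{2/3}t)$ also satisfies Claims 1–3, and it solves (1) by Lemma 2. Start the diffusion in (D) from $x$ at time $t$. For large $n$, let
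$$\sigma_n=n\wedge\inf\{\sigma\ge t:|X_\sigma|\ge n\}.$$
By Itô's formula,
$$F(x,t)=\mathbb E\,F(X_{\sigma_n},\sigma_n).$$
As $n\to\infty$, the random variable on the right tends to $0$ on exploding paths, by Claim 2. It tends to $1$ on almost all other paths, by Claim 1. It is uniformly bounded, by Claim 3. Hence $F=\Pi$. In particular, $0\le\mathcal F_0\le1$ on the whole plane.

Finally, let $x\to+\infty$ in (10). Since $f\to1$ and $xg\to u$,
$$F_6(3^{-2/3}t)=F_2^{1/3}\bigl(z-\tfrac12uy\bigr)=\tfrac12\,\kappa u^{1/2}(1-q).\qquad ∎$$

## 7. Two consequences

Throughout this section $c=0$.

**The formula of [GIKM].** By (2) and (9), $(\log|qz|)'=-\frac23r(1+q)/q$, and $qz\to-1$ at $+\infty$. So to the right of the last zero of $q$, formula (6) takes the form given in [GIKM, Li]:
$$F_6(3^{-2/3}t)=\frac{q-1}{2q}\,F_2^{1/3}\exp\Bigl(-\frac23\int_t^\infty\frac{u'}u\,\frac{1+q}q\Bigr).$$
The function $q$ does change sign, by (3) and (4). Formula (6) is the smooth continuation of this expression to all real $t$.

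**The left tail.** By (H), $v=\frac14s^2+\frac1{8s}+O(s^{-4})$ and $r=\frac1{2s}+O(s^{-4})$. With (4), this gives
$$\frac d{ds}\log(\kappa u^{1/2})=-\frac v3+\frac23\alpha+\frac r3(1+q)=-\frac{s^2}{12}+\frac{\sqrt2}3s^{1/2}+\frac1{24s}+O(s^{-5/2}).$$
Integrating and using (6), we find a constant $\chi$ such that
$$\log F_6(t)=-\tfrac14|t|^3+\tfrac{2\sqrt2}3|t|^{3/2}+\tfrac1{24}\log|t|+\chi+O(|t|^{-3/2}),\qquad t\to-\infty.$$
This is the prediction of [BEMN] for $\beta=6$, apart from the value of $\chi$. Li checked that value numerically, and we do not prove it.
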